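\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Wbar}{\overline{W}}
\newcommand{\sSh}{\mathrm{sSh}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Cocycle}{\mathrm{Cocycle}}
\newcommand{\Bund}{\mathrm{w}G\mathrm{Bund}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Extr}{\mathrm{Extr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sh}{\mathrm{sh}}

\title{Principal $\infty$-bundles -- Classification by an adjunction}
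\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Nikolaus, Schreiber and Stevenson that, over a site with enough points, the category of weakly $G$-principal bundles on a simplicial sheaf $X$ has the homotopy type of the space of cocycles from $X$ to $\Wbar G$.

First we deduce from two pullback squares that an action is weakly principal exactly when its Borel construction is a hypercover of the base. Then we show that the two functors relating bundles and cocycles are adjoint, which proves the theorem. Finally we compare the category of cocycles directly with the derived mapping space.
\end{abstract}

\tableofcontents

\section{Overview}

In an $\infty$-topos, the principal $\infty$-bundles of a group $G$ are the homotopy fibers of maps into its delooping $\mathbf{B}G$ \cite{NSSa}. For computations one wants a model in which both the group and its action are strict. Nikolaus, Schreiber and Stevenson supply one in \cite{NSSb}: a sheaf of simplicial groups $G$ acts on a simplicial sheaf $P$ over $X$, and the shear map $P\times G\to P\times_XP$ is required to be a stalkwise weak equivalence. Their classification theorem \cite[Theorem 3.95]{NSSb} says that these \emph{weakly principal bundles} recover the whole homotopy type of the space of cocycles. The purpose of this note is to simplify its proof.

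Let $C$ be a site with enough points, $G$ a sheaf of simplicial groups and $X$ any simplicial sheaf on $C$. We prove the following.
\begin{enumerate}
\item If $E\to Y$ is a strictly principal $G$-bundle, then a composite $E\to Y\to X$ is weakly principal if and only if $Y\to X$ is a local acyclic fibration (Proposition \ref{key}).
\item Pullback of the universal bundle and the Borel construction form an adjunction between cocycles and weakly principal bundles. They therefore induce inverse homotopy equivalences
\[
N\Cocycle(X,\Wbar G)\simeq N\Bund(X)
\]
(Theorem \ref{main}).
\item Both nerves present the mapping space $\mathbf{H}(X,\mathbf{B}G)$ of the hypercomplete $\infty$-topos over $C$ (Corollary \ref{final}).
\end{enumerate}
The second statement is the classification theorem, sharpened to an adjunction and without the hypothesis that $X$ be locally fibrant. Its proof uses only the model structure on simplicial sets and the classical properties of $G$ and $WG$ listed in Section \ref{sheaves}. The third statement is its usual interpretation, and we prove it as well. The separate result of \cite{NSSb} on hyper-\v{C}ech cohomology over cohesive sites is not treated here.

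We require bundle projections to be epimorphisms. This condition is missing from the wording of \cite[Definition 3.79]{NSSb}, although it holds for the bundles of \cite{NSSa}. It is not a loss of generality: Corollary \ref{borel} shows that our bundles are exactly those for which the Borel construction gives a cocycle, and Example \ref{empty} shows that the theorem is false without the condition.

\medskip

We now place the argument among earlier ones. Classification results on the level of connected components are due to Breen \cite{Breen}, Joyal and Tierney \cite{JT}, and Jardine and Luo \cite{JL}. The proof in \cite{NSSb} for the full homotopy type goes through the \v{C}ech nerve of $P\to X$. It shows inductively that all multi-shear maps are weak equivalences, and passes to total objects of bisimplicial sheaves by the theorem of Cegarra and Remedios \cite{CR}. Further steps treat descent along hypercovers and the two composites of the functors, one of which is compared with an auxiliary self-equivalence of the cocycle category.

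The adjunction that we use is not new. For simplicial sets it goes back to Dror, Dwyer and Kan \cite{DDK}. The idea of restricting such an adjunction to cocycles and torsors is Jardine's \cite[Section 2.4]{JardineCocycles}, and his is the work closest to Theorem \ref{main}. He applies it to presheaves of ordinary groupoids, over the terminal object. There a torsor has acyclic homotopy colimit by definition, so the shear map does not appear, and the homotopical input is a Quillen equivalence resting on Quillen's Theorem B.

Statement 1 also has relatives. Bunk \cite[Section 3]{Bunk} characterizes principal $\infty$-bundles as effective epimorphisms with principal action, using the effectivity of groupoid objects in an $\infty$-topos. Garmendia and Paycha \cite[Lemma 1.30]{GP} have a version for Lie groupoids over a manifold. Li \cite[Definition 3.56]{Li} defines higher principal bundles by the acyclicity condition. The comparison of cocycles with mapping spaces behind statement 3 is known in greater generality \cite{Cisinski,NSSb,Low}. Our argument for it combines a construction of Jardine with the homotopy colimit over hypercovers studied by Low.

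In summary, what this note contributes is the proof of statement 1 from two pullback squares, and the observation that this statement alone makes the classical adjunction restrict to the categories of \cite{NSSb}. The proof of the classification theorem then needs no \v{C}ech nerves, no realization theorem for bisimplicial sets, no homotopy groups and no model structure on $G$-objects.

\section{Presentations of $\infty$-toposes}

This section fixes notation and states the classical facts on which the proof rests.

\subsection{By simplicial sheaves}
\label{sheaves}

Write $\sSh(C)$ for the category of simplicial sheaves on a small site $C$ with enough points. The stalk functors preserve finite limits and all colimits, and together they detect isomorphisms and epimorphisms. A morphism is a \emph{local weak equivalence}, a \emph{local fibration} or a \emph{local acyclic fibration} if all its stalks are weak equivalences, Kan fibrations or acyclic Kan fibrations, respectively. An object $A$ is \emph{locally fibrant} if $A\to *$ is a local fibration. Inverting the local weak equivalences gives the hypercomplete $\infty$-topos $\mathbf{H}$ over $C$.

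We use three facts about simplicial sets.
\begin{itemize}
\item[(S1)] Monomorphisms, Kan fibrations and weak equivalences form a model structure. It is right proper: the pullback of a weak equivalence along a Kan fibration is a weak equivalence \cite[Chapters I and II]{GJ}.
\item[(S2)] Every simplicial group is a Kan complex (Moore; see \cite[Theorem 17.1]{May}).
\item[(S3)] For a simplicial group $G$, the Eilenberg--Mac Lane construction $WG$, with $WG_n=G_n\times\dots\times G_0$, is a contractible Kan complex. It carries a natural free $G$-action with quotient $\Wbar G$ \cite[\S 21]{May}.
\end{itemize}

From now on $G$ is a group object in $\sSh(C)$, and actions are on the right. The constructions $W$ and $\Wbar$ involve only finite products, so they apply to $G$ and commute with stalks. Thus $WG\to *$ is a local acyclic fibration. The object $\Wbar G$ is the standard presentation of $\mathbf{B}G\in\mathbf{H}$.

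\subsection{By cocycles}

\begin{definition}
For $X,A\in\sSh(C)$, a \emph{cocycle} is a span $X\xleftarrow{f}Y\xrightarrow{g}A$ in which $f$ is a local acyclic fibration. Cocycles form a full subcategory $\Cocycle(X,A)$ of $\sSh(C)_{/X\times A}$.
\end{definition}

Nerves of large categories are formed in a larger universe. A natural transformation induces a simplicial homotopy of nerves, so adjoint functors induce inverse homotopy equivalences.

\section{Presentation of structures in an $\infty$-topos}

Sections \ref{covers} and \ref{bundles} contain the complete proof of the classification theorem. Section \ref{cohomology} interprets it in $\mathbf{H}$.

\subsection{Effective epimorphisms}
\label{covers}

We present effective epimorphisms by the following class of maps.

\begin{definition}
A \emph{cover} is a local fibration which is an epimorphism, that is, a morphism whose stalks are surjective Kan fibrations.
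\end{definition}

Covers are stable under composition and pullback, and every local acyclic fibration is a cover.

\begin{lemma}
\label{cover}
Let $q\colon E\to Y$ be a cover.
\begin{enumerate}
\item A morphism $Z\to Y$ is a local weak equivalence if and only if its pullback $E\times_YZ\to E$ is one.
\item If $f\colon Y\to X$ is a morphism such that $fq$ is a cover, then $f$ is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to stalks, we may work in simplicial sets.

1. One direction is right properness. For the other, factor $Z\to Y$ as a weak equivalence $Z\to Z'$ followed by a Kan fibration. By right properness and 2-out-of-3, $E\times_YZ'\to E$ is an acyclic fibration. Every simplex of $Y$ lifts to $E$, so every lifting problem for $\partial\Delta[n]\subset\Delta[n]$ against $Z'\to Y$ factors through this acyclic fibration and has a solution. Hence $Z'\to Y$ is a weak equivalence, and so is $Z\to Y$.

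2. Clearly $f$ is surjective. Given a horn in $Y$ lying over a simplex of $X$, lift one of its vertices to $E$. The inclusion of a vertex into a horn is an acyclic cofibration, so the whole horn lifts along $q$. Fill it along $fq$ and apply $q$ to the filler.
\end{proof}

\subsection{Principal bundles}
\label{bundles}

We first recall strict bundles, and then obtain the weak ones from them.

\subsubsection{Strict bundles and the Borel construction}

\begin{definition}
Let $G$ act on $P$ and let $\pi\colon P\to X$ be $G$-invariant. The \emph{shear map} is
\[
\sh\colon P\times G\to P\times_XP,\qquad (p,h)\mapsto(p,ph).
\]
We call $\pi$
\begin{itemize}
\item \emph{strictly principal} if it is an epimorphism and $\sh$ is an isomorphism;
\item \emph{weakly principal} if it is a cover and $\sh$ is a local weak equivalence.
\end{itemize}
Write $\Bund(X)$ for the category of weakly principal bundles over $X$ and equivariant morphisms over $X$.
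\end{definition}

Strictly principal bundles are the quotient maps of free actions. They are stable under pullback, and an equivariant map between two of them over the same base is an isomorphism. On each stalk and in each degree, these are statements about a group acting freely on a set.

\begin{lemma}
\label{strict}
A strictly principal bundle $q\colon E\to Y$ is a cover.
\end{lemma}

\begin{proof}
We work on a stalk. Let $\ell\colon\Lambda^k[n]\to E$ be a horn over an $n$-simplex $y$ of $Y$, and choose an $n$-simplex $e$ over $y$. Then $\ell=e|_{\Lambda^k[n]}\cdot h$ for a unique $h\colon\Lambda^k[n]\to G$. By (S2), $h$ extends to $\Delta[n]$, and $e\cdot h$ is a filler over $y$.
\end{proof}

\begin{definition}
The \emph{Borel construction} of a $G$-object $P$ is the quotient $P/_hG:=(P\times WG)/G$ by the diagonal action.
\end{definition}

The second projection induces $P/_hG\to\Wbar G$, and an invariant map $P\to X$ induces $P/_hG\to X$.

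\begin{observation}
\label{pullback}
The map $P\times WG\to P/_hG$ is strictly principal, and there is a natural equivariant isomorphism
\[
P\times WG\;\cong\;(P/_hG)\times_{\Wbar G}WG
\]
over $WG$.
\end{observation}

\begin{proof}
The diagonal action is free by (S3). The canonical map from left to right is an equivariant map of strictly principal bundles over $P/_hG$.
\end{proof}

\subsubsection{Presentation by weakly principal bundles}

The next proposition is the heart of the argument. Its two implications will give the two functors.

\begin{proposition}
\label{key}
Let $q\colon E\to Y$ be strictly principal and let $f\colon Y\to X$ be any morphism. Then $fq\colon E\to X$ is weakly principal if and only if $f$ is a local acyclic fibration.
\end{proposition}

\begin{proof}
By Lemma \ref{strict} and Lemma \ref{cover}(2), either condition implies that $q$, $f$ and $fq$ are all covers, so we assume this. Consider the squares
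\[
\xymatrix@C=3pc{
E\times G\ar[r]^-{\sh}\ar[d]_{\pr_1} & E\times_XE\ar[d]^{\id\times q}\\
E\ar[r]_-{(\id,q)} & E\times_XY
}
\qquad\qquad
\xymatrix@C=3pc{
E\times_XY\ar[r]^-{\pr_1}\ar[d]_{\pr_2} & E\ar[d]^{fq}\\
Y\ar[r]_-{f} & X.
}
\]
The first is a pullback because $E\times G\cong E\times_YE$, and the second is a pullback by definition. In both, the right vertical map is a cover. Lemma \ref{cover}(1) therefore says that $\sh$ is a local weak equivalence if and only if $(\id,q)$ is, and that $\pr_1\colon E\times_XY\to E$ is one if and only if $f$ is. Since $\pr_1\circ(\id,q)=\id_E$, all four conditions are equivalent by 2-out-of-3.
\end{proof}

\begin{corollary}
\label{borel}
An invariant map $P\to X$ is weakly principal if and only if $P/_hG\to X$ is a local acyclic fibration.
\end{corollary}

\begin{proof}
Put $E=P\times WG$. The projection $E\to P$ is a local acyclic fibration, so by Lemma \ref{cover}(2) the map $P\to X$ is a cover if and only if $E\to X$ is. The projections $E\times G\to P\times G$ and $E\times_XE\to P\times_XP$ commute with the shear maps. They are local weak equivalences, since they forget factors of $WG$. So $P\to X$ is weakly principal if and only if $E\to X$ is. Now apply Proposition \ref{key} to $E\to P/_hG\to X$.
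\end{proof}

\begin{definition}
Define functors
\[
\Rec\colon\Cocycle(X,\Wbar G)\;\rightleftarrows\;\Bund(X)\colon\Extr
\]
by
\begin{align*}
\Rec\big(X\xleftarrow{f}Y\xrightarrow{g}\Wbar G\big)&:=\big(g^*WG\to Y\xrightarrow{f}X\big),\\
\Extr(P\to X)&:=\big(X\leftarrow P/_hG\to\Wbar G\big).
\end{align*}
They take values in the indicated categories by Proposition \ref{key} and Corollary \ref{borel}, respectively.
\end{definition}

\begin{theorem}
\label{main}
For every $X\in\sSh(C)$ and every group object $G$ in $\sSh(C)$, the functor $\Rec$ is left adjoint to $\Extr$. In particular, the two functors induce inverse homotopy equivalences
\[
N\Cocycle(X,\Wbar G)\simeq N\Bund(X).
\]
\end{theorem}

\begin{proof}
Fix a cocycle $X\xleftarrow{f}Y\xrightarrow{g}\Wbar G$ and a weakly principal bundle $\pi\colon P\to X$. Let $q\colon g^*WG\to Y$ be the projection and $\bar\pi\colon P/_hG\to X$ the map induced by $\pi$. There are natural bijections between
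\begin{itemize}
\item[(a)] equivariant maps $\varphi\colon g^*WG\to P$,
\item[(b)] equivariant maps $g^*WG\to P\times WG$ over $WG$,
\item[(c)] maps $\psi\colon Y\to P/_hG$ over $\Wbar G$.
\end{itemize}
The first is the universal property of the product. By Observation \ref{pullback}, a map as in (b) is the same as an invariant map $g^*WG\to P/_hG$ over $\Wbar G$. Since $Y=(g^*WG)/G$, this is the same as a map as in (c).

Corresponding maps satisfy $\pi\varphi=\bar\pi\psi q$. As $q$ is an epimorphism, $\pi\varphi=fq$ holds if and only if $\bar\pi\psi=f$. Thus $\varphi$ is a morphism of bundles exactly when $\psi$ is a morphism of cocycles. This is the adjunction.
\end{proof}

\begin{remark}
The counit is the projection $P\times WG\to P$, which replaces a weakly principal bundle by an equivalent one with free action. If $X$ is locally fibrant, so are all the objects $Y$ and $P$ above. Our two categories are then unchanged if formed among locally fibrant sheaves.
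\end{remark}

\begin{remark}
\label{notation}
In \cite{NSSb} the two functors are written in terms of the total simplicial object $\sigma_*$. We check that they are the same functors; this is needed only to match notation. Recall from \cite[Section 3]{Stevenson} that $\sigma_*$ is right adjoint to $\sigma^*$, where $(\sigma^*K)_{i,j}=K_{i+j+1}$, and that it sends the constant simplicial object on $P$ to $P$. An $n$-simplex of $\sigma_*Z$ is a tuple $(z_0,\dots,z_n)$ with $z_i\in Z_{i,n-i}$ and $d_0^vz_i=d^h_{i+1}z_{i+1}$.

Let $P/\!/G$ be the nerve $[i]\mapsto P\times G^i$ of the action groupoid, and let $EG\cong G/\!/G$ be the object $[i]\mapsto G^{i+1}$ with the diagonal right action. The invariant map
\[
P\times EG\to P/\!/G,\qquad
(p;h_0,\dots,h_i)\mapsto(ph_0^{-1};h_0h_1^{-1},\dots,h_{i-1}h_i^{-1})
\]
identifies $P\times EG$ with $(P/\!/G)\times_{*/\!/G}EG$, and $\sigma_*$ preserves this pullback. The universal bundle of \cite{NSSb} is $\sigma_*EG\to\sigma_*(*/\!/G)$. Writing it as $WG\to\Wbar G$, we get $P\times WG\cong\sigma_*(P/\!/G)\times_{\Wbar G}WG$. Dividing by $G$ gives $P/_hG\cong\sigma_*(P/\!/G)$, naturally in $P$.

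We have used only two properties of $WG\to\Wbar G$, and for this model both can be read off on stalks. It is strictly principal, because a lift $(z_0,\dots,z_n)$ of an $n$-simplex of $\Wbar G$ is freely determined by $z_0\in G_n$. Next, maps $K\to\sigma_*EG$ correspond to maps $(\sigma^*K)_{0,\bullet}\to G$. For $n\geq1$, the functor $K\mapsto(\sigma^*K)_{0,\bullet}$ turns $\partial\Delta[n]\subset\Delta[n]$ into a coproduct of $\Lambda^0[n]\subset\Delta[n]$ with identity maps. As $G$ is a nonempty Kan complex, $WG\to *$ is an acyclic fibration.
\end{remark}

\subsection{Cohomology}
\label{cohomology}

It remains to identify the nerve of the cocycle category with a mapping space of $\mathbf{H}$. Here we use two more standard facts.
\begin{itemize}
\item[(S4)] The category $\sSh(C)$ has Joyal's simplicial model structure, with functorial factorizations. Its cofibrations are the monomorphisms, its weak equivalences are the local ones, and its fibrations are in particular local fibrations \cite[Chapter 5]{JardineBook}. Hence $\mathbf{H}(X,A)$ is presented by the function complex $\Maps(X,\hat A)$, for $A\to\hat A$ a fibrant replacement \cite{DK}.
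\item[(S5)] A map of bisimplicial sets which is a weak equivalence on every row, or on every column, induces a weak equivalence of diagonals \cite[Section IV.1]{GJ}.
\end{itemize}
The construction in the next proof is that of \cite[Lemma 3]{JardineCocycles}.

\begin{lemma}
\label{invariance}
A local weak equivalence $u\colon A\to B$ between locally fibrant objects induces a weak equivalence $u_*\colon N\Cocycle(X,A)\to N\Cocycle(X,B)$.
\end{lemma}

\begin{proof}
Factor each cocycle $Y\to X\times B$ functorially as a local weak equivalence $Y\to Y'$ followed by a local fibration, and put $RY:=Y'\times_{X\times B}(X\times A)$. By right properness on stalks, $RY\to Y'$ is a local weak equivalence. Since $A$ and $B$ are locally fibrant, the maps $RY\to X$ and $Y'\to X$ are local fibrations, and they are acyclic by 2-out-of-3. So $RY$ and $Y'$ are cocycles. The natural morphisms $Y\to Y'\leftarrow u_*RY$, together with $Z\to Ru_*Z$ for $Z\in\Cocycle(X,A)$, show that $R$ is a homotopy inverse of $u_*$.
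\end{proof}

\begin{proposition}
\label{maps}
For any $X$ and any locally fibrant $A$, the simplicial set $N\Cocycle(X,A)$ presents $\mathbf{H}(X,A)$.
\end{proposition}

\begin{proof}
By Lemma \ref{invariance} we may assume that $A$ is fibrant in the sense of (S4). Let $\mathcal{Y}\subset\sSh(C)_{/X}$ be the full subcategory on the local acyclic fibrations. Form the bisimplicial set
\[
S_{m,n}:=\coprod_{Y_0\to\dots\to Y_m\text{ in }\mathcal{Y}}\Maps(Y_m,A)_n .
\]
For fixed $n$ we have $S_{\bullet,n}=N\Cocycle(X,A^{\Delta[n]})$. The map $A\to A^{\Delta[n]}$ is a weak equivalence of fibrant objects, so $S_{\bullet,0}\to S_{\bullet,n}$ is a weak equivalence by Lemma \ref{invariance}. For fixed $m$, the map $(N\mathcal{Y})_m\times\Maps(X,A)\to S_{m,\bullet}$ is a weak equivalence, because each $Y_m\to X$ is a weak equivalence of cofibrant objects. By (S5) we obtain weak equivalences
\[
N\Cocycle(X,A)\longrightarrow\mathrm{diag}\,S\longleftarrow N\mathcal{Y}\times\Maps(X,A).
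\]
Finally $N\mathcal{Y}$ is contractible, since $\mathcal{Y}$ has the terminal object $\id_X$.
\end{proof}

\begin{corollary}
\label{final}
For all $X$ and $G$ there is an equivalence $N\Bund(X)\simeq\mathbf{H}(X,\mathbf{B}G)$.
\end{corollary}

\begin{proof}
Lemma \ref{cover}(2), applied to $WG\to\Wbar G\to *$, shows that $\Wbar G$ is locally fibrant. Combine Theorem \ref{main} with Proposition \ref{maps}.
\end{proof}

By the general theory of \cite{NSSa}, the right hand side is the $\infty$-groupoid of $G$-principal $\infty$-bundles over $X$ in $\mathbf{H}$.

\section{Models}

We end with discrete geometry, where $C$ is the trivial site and $\sSh(C)$ is the category of simplicial sets. This model already shows why bundle projections must be epimorphisms.

\begin{example}
\label{empty}
Take $X=*$ and $G=\mathbb{Z}/2$. By Proposition \ref{maps}, the nerve $N\Cocycle(*,\Wbar G)$ is equivalent to $\Wbar G$, which has fundamental group $\mathbb{Z}/2$. On the other hand, $\emptyset\to *$ is a Kan fibration whose shear map is an isomorphism. If projections were not required to be surjective, it would be an initial object of the category of weakly principal bundles, and the nerve of that category would be contractible.
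\end{example}

\end{document}
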